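\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\def\e{\varepsilon}
\def\kl{\varkappa_l}
\def\kt{\varkappa_t}
\def\E{{\cal E}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{A variational proof of the existence of the symmetric mode in a nearly flat elastic wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the theorem of A.~Nazarov, S.~Nazarov and G.~Zavorokhin on the symmetric edge wave in an elastic wedge with interior angle close to $\pi$. The proof also shows that this wave is unique, and gives the coefficient in the asymptotics of its velocity in closed form.

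\section{Introduction. Formulation of the problem}

The edge of an elastic wedge can guide waves that are slower than the Rayleigh wave. Such waves were found numerically (see \cite{La}, \cite{MMC}) and then described by formal asymptotic methods (see \cite{P} and \cite[Ch.~10]{BGK}). Kamotskii \cite{K} proved their existence in acute wedges by means of the variational principle, and his method was extended to some obtuse wedges in \cite{ZN}.

Interior angles close to $\pi$ were treated by A.~Nazarov, S.~Nazarov and Zavorokhin \cite{NNZ}. Their proof analyses an operator pencil in a complex strip, adapts the Kondrat'ev theory to the half-plane, matches inner and outer expansions, and glues them into an approximate eigenvector. Here we obtain their theorem from a single comparison of two quadratic forms.

\smallskip

The cross section of the wedge is the angle
$$
\Omega^\e=\{(x_1,x_2):\ x_2>\e|x_1|\},\qquad \e=\tan\alpha>0,
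$$
of aperture $\pi-2\alpha$. The material is homogeneous and isotropic, with unit density and Lam\'e constants $\mu>0$, $\lambda>-\frac23\mu$. Equivalently, the Poisson ratio $\sigma=\frac{\lambda}{2(\lambda+\mu)}$ lies in $(-1,\frac12)$. A wave $u(x_1,x_2)e^{i(kx_3-\omega t)}$ with $k>0$ and traction-free faces is described by the problem
\begin{equation}\label{problem}
-\partial_m\sigma_{nm}[u]=\omega^2u_n\quad\mbox{in }\Omega^\e,\qquad
\sigma_{nm}[u]\nu_m=0\quad\mbox{on }\partial\Omega^\e,\qquad n=1,2,3.
\end{equation}
Here $\sigma_{nm}[u]=\lambda\delta_{nm}\dv u+\mu(\partial_mu_n+\partial_nu_m)$, $\nu$ is the outward normal, repeated indices are summed from $1$ to $3$, and $\partial_3$ always means multiplication by $ik$. A field $u$ is called {\it symmetric} if
$$
u(-x_1,x_2)=Pu(x_1,x_2),\qquad P={\rm diag}(-1,1,1).
$$

Let ${\bf c}_t=\sqrt\mu$, ${\bf c}_l=\sqrt{\lambda+2\mu}$ and ${\bf c}_R\in(0,{\bf c}_t)$ be the transverse, longitudinal and Rayleigh velocities. The numbers
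$$
\kt=\sqrt{1-{\bf c}_R^2/{\bf c}_t^2},\qquad \kl=\sqrt{1-{\bf c}_R^2/{\bf c}_l^2},\qquad s=\tfrac12(1+\kt^2)\in(\tfrac12,1)
$$
depend only on $\sigma$, and the Rayleigh equation \cite[\S24]{LL} reads $\kl\kt=s^2$.

\begin{Theorem}\label{main}
Let $\sigma\in(-1,\frac12)$. There is $\e^0>0$ such that for $0<\e<\e^0$ the problem (\ref{problem}) has a nonzero symmetric solution $u^\e\in\big(H^2(\Omega^\e)\big)^3$ with $0<\omega<{\bf c}_Rk$, which decays exponentially as $|x|\to\infty$. Its velocity ${\bf c}_w=\omega/k$ satisfies
\begin{equation}\label{velocity}
{\bf c}_w^2={\bf c}_R^2\big(1-\e^2\vartheta+O(\e^{\frac52})\big),\qquad\e\to0,
\end{equation}
where
\begin{equation}\label{theta}
\vartheta=\Big(\frac{1-s^2}{2N}\Big)^2>0,\qquad
N=\frac{1+\kl^2}{2\kl}-\frac{2\kl}{s}+\frac{s\kl}{\kt^2}>0 .
\end{equation}
Up to a constant factor, $u^\e$ is the only symmetric solution of class $H^1$ with $\omega^2<{\bf c}_R^2k^2$.
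\end{Theorem}

Apart from the last assertion and the expression (\ref{theta}), this is Theorem~1 of \cite{NNZ}. Our value of $\vartheta$ differs in general from the one computed there; Remark~\ref{compare} explains why.

The idea is to write the displacement as a Rayleigh wave with a variable amplitude $f$, plus a remainder. Up to small relative errors, the energy in excess of the Rayleigh threshold is then governed by the form
$$
\int_0^\infty|f'|^2\,dy-\e\sqrt\vartheta\,|f(0)|^2,
$$
whose ground state is $e^{-\e\sqrt\vartheta\,y}$. This is the familiar mechanism of weak coupling in one dimension, cf.\ \cite{Si}. The use of Rayleigh waves as trial functions in a wedge goes back to \cite{K}.

Section~\ref{trans} moves the problem to a fixed quadrant. Section~\ref{flat} defines the amplitude, and Section~\ref{pert} compares the wedge with the half-plane. Theorem~\ref{main} is deduced in Section~\ref{just}. Besides the classical Rayleigh wave, we use only Korn's inequality, the spectral theorem and textbook results on elliptic regularity.

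\smallskip

By scaling we assume from now on that $k=\mu=1$. Then
$$
\lambda>-\tfrac23,\qquad B:={\bf c}_R^2=2(1-s)=(\lambda+2)(1-\kl^2)\in(0,1).
$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm in $L^2$, and $\|\cdot\|_1$ for the norm in $H^1$, always over the domain of the function in question. The vectors $e_1,e_2,e_3$ form the standard basis. Positive constants $c$, $C$ and the constants in $O(\cdot)$ depend only on $\sigma$.

\section{Reduction of the problem (\ref{problem}) to a quadrant}\label{trans}

For complex $3\times3$ matrices put
$$
\E(A,A')=(\lambda\delta_{nm}\tr A+A_{nm}+A_{mn})\overline{A'_{nm}},\qquad \E[A]=\E(A,A).
$$
This form is Hermitian, and $\E[MAM^\top]=\E[A]$ for real orthogonal $M$. Let $\nabla u$ be the matrix with entries $(\nabla u)_{nm}=\partial_mu_n$, and let $(a\otimes b)_{nm}=a_nb_m$. The weak form of (\ref{problem}) is
\begin{equation}\label{weak}
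\int_{\Omega^\e}\E(\nabla u,\nabla\psi)\,dx=\omega^2(u,\psi),\qquad \psi\in\big(H^1(\Omega^\e)\big)^3 .
\end{equation}

If $u$ is symmetric, both sides of (\ref{weak}) vanish on antisymmetric $\psi$. So it suffices to work in the half $x_1>0$ of the angle, with the constraint $u_1=0$ at $x_1=0$. As in \cite{NNZ}, we rotate this half, together with the displacement, through the angle $-\alpha$. It becomes $\{x_2>0,\ x_1>\e x_2\}$, and the constraint becomes $u_1=\e u_2$ on the line $x_1=\e x_2$.

Next we set $y_1=x_1-\e x_2$, $y_2=x_2$ and $v(y)=u(x)$. This area-preserving change leads to the quadrant $Q=\R_+\times\R_+$ and to the form
\begin{equation}\label{form}
\begin{gathered}
q^\e[v]=\int_Q\big(\E[\nabla v-\e\,\partial_1v\otimes e_2]-B|v|^2\big)\,dy,\\
v\in V^\e=\big\{v\in\big(H^1(Q)\big)^3:\ v_1=\e v_2\mbox{ at }y_1=0\big\},
\end{gathered}
\end{equation}
where the derivatives are now taken in $y$. The value $\e=0$ is allowed in (\ref{form}).

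By Korn's inequality, $q^\e$ is closed and bounded below in $\big(L^2(Q)\big)^3$. Let ${\cal A}^\e$ be the associated self-adjoint operator. Its eigenvectors with eigenvalue $\Lambda$ correspond exactly to the symmetric solutions of (\ref{weak}) with $\omega^2=B+\Lambda$. We therefore look for negative eigenvalues of ${\cal A}^\e$.

\section{The unperturbed problem}\label{flat}

\subsection{The Rayleigh wave}

Put $E_l=e^{-\kl y_2}$ and $E_t=e^{-\kt y_2}$. The Rayleigh wave is
\begin{equation}\label{R}
R(y_2)=\big(0,\ i\kl(E_l-s^{-1}E_t),\ E_l-sE_t\big).
\end{equation}
Integration, with $\kl\kt=s^2$, shows that $\|R\|^2$ is the number $N$ in (\ref{theta}). The stresses $\sigma^R_{nm}=\sigma_{nm}[R]$ that we need are
\begin{equation}\label{stress}
\begin{aligned}
&\sigma^R_{11}=2i(\kl^2-s)E_l, &\qquad& \sigma^R_{12}=\sigma^R_{13}=0,\\
&\sigma^R_{22}=-2is(E_l-E_t), && \sigma^R_{32}=-2\kl(E_l-E_t).
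\end{aligned}
\end{equation}

For fields $g\in\big(H^1(\R_+)\big)^3$ depending on $y_2$ alone, consider the form
$$
p[g]=\int_0^\infty\big(\E[g'\otimes e_2+ig\otimes e_3]-B|g|^2\big)\,dy_2 .
$$
Since $R$ solves the half-plane problem with $\omega^2=B$, adding a multiple of $R$ to $g$ does not change $p[g]$. We claim that
\begin{equation}\label{gap}
p[g]\ge c\|g\|_1^2\qquad\mbox{if}\quad (g,R)=0 .
\end{equation}
Inequalities of this kind are known, see \cite{BDJ} and \cite[Sec.~3.1]{NNZ}. Here is a direct proof. We have
\begin{align*}
\E[g'\otimes e_2+ig\otimes e_3]
&=\lambda|g_2'+ig_3|^2+2|g_2'|^2+2|g_3|^2+|g_3'+ig_2|^2+|g_1'|^2+|g_1|^2\\
&=|g'|^2+|g|^2+(\lambda+1)|g_2'+ig_3|^2+2\im(g_3\overline{g_2})'.
\end{align*}
The last term integrates to zero if $g_3(0)=0$. As $R_3(0)=1-s\neq0$, we can subtract a multiple of $R$ from $g$ to get a field $g^*$ with $g_3^*(0)=0$. Then $p[g]=p[g^*]\ge(1-B)\|g^*\|_1^2$. Finally, $g=g^*-N^{-1}(g^*,R)R$, so $\|g\|_1\le C\|g^*\|_1$, and (\ref{gap}) follows.

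\subsection{The amplitude of a displacement field}

\begin{Theorem}\label{ampl}
There is a linear map $V^0\ni z\mapsto f\in H^1(\R_+)$ such that, with $w(y)=z(y)-f(y_1)R(y_2)$,
\begin{equation}\label{three}
N\|f\|^2\le\|z\|^2,\qquad BN\|f'\|^2\le q^0[z],\qquad \|w\|_1^2\le Cq^0[z].
\end{equation}
Every $f\in H^1(\R_+)$ is the image of some $z$ for which the first two relations are equalities.
\end{Theorem}

\noindent{\bf Proof.} Since $z_1=0$ at $y_1=0$, the field $z$ extends to a symmetric $H^1$ field in the half-plane $y_2>0$. The function $f$ will be even, so the extension doubles every quantity in (\ref{three}). We may therefore work in the half-plane. Let $\widehat z(\eta,y_2)$ be the unitary Fourier transform of $z$ in $y_1$. Under this transform $\nabla z$ becomes $\partial_2\widehat z\otimes e_2+i\widehat z\otimes(\eta e_1+e_3)$.

As in \cite{NNZ}, we use isotropy to remove $\eta$. Put $\rho=\sqrt{1+\eta^2}$, and let $M_\eta$ be the rotation about $e_2$ that takes $e_3$ to $\rho^{-1}(\eta e_1+e_3)$. The operator
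$$
(G_\eta g)(y_2)=\rho^{1/2}M_\eta\,g(\rho y_2)
$$
is unitary in $\big(L^2(\R_+)\big)^3$. For $h=G_\eta g$ we have
$$
h'\otimes e_2+ih\otimes(\eta e_1+e_3)=\rho^{3/2}M_\eta\,(g'\otimes e_2+ig\otimes e_3)(\rho y_2)\,M_\eta^\top,
$$
so the integral of $\E$ of this matrix over $\R_+$ equals $\rho^2(p[g]+B\|g\|^2)$.

Define $f$ by the orthogonal decomposition
$$
\widehat z(\eta,\cdot)=G_\eta\big(\widehat f(\eta)R+g_\eta\big),\qquad (g_\eta,R)=0 .
$$
Since $\widehat z(-\eta,\cdot)=P\widehat z(\eta,\cdot)$ and $G_{-\eta}R=PG_\eta R$, the function $f$ is even. Plancherel's theorem gives
\begin{align*}
\|z\|^2&=\int_\R\big(N|\widehat f|^2+\|g_\eta\|^2\big)\,d\eta,\\
q^0[z]&=\int_\R\Big(B\eta^2\big(N|\widehat f|^2+\|g_\eta\|^2\big)+\rho^2p[g_\eta]\Big)\,d\eta .
\end{align*}
By (\ref{gap}), the first two inequalities in (\ref{three}) follow. They become equalities if we extend a given $f\in H^1(\R_+)$ evenly and take $\widehat z=\widehat f\,G_\eta R$; this $z$ is symmetric and belongs to $H^1$.

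For the third inequality, write $\widehat w=G_\eta g_\eta+\widehat f\,(G_\eta R-R)$ and note that
$$
\|(G_\eta R-R)'\|^2+\rho^2\|G_\eta R-R\|^2\le C\eta^2 .
$$
Indeed, for $|\eta|\le1$ this holds because $\eta\mapsto G_\eta R$ is a smooth curve in $H^1$ with $G_0R=R$. For $|\eta|\ge1$ both terms are at most $C\rho^2\le2C\eta^2$. Hence
$$
\|w\|_1^2=\int_\R\big(\|\partial_2\widehat w\|^2+\rho^2\|\widehat w\|^2\big)\,d\eta
\le C\int_\R\big(\rho^2\|g_\eta\|_1^2+\eta^2|\widehat f|^2\big)\,d\eta\le Cq^0[z],
$$
again by (\ref{gap}).\hfill$\square$

\section{The perturbed problem}\label{pert}

Let $0<\e\le\frac12$. The formula
\begin{equation}\label{map}
v=z+\e\varphi,\qquad \varphi=e^{-y_1}z_2\,e_1,
\end{equation}
defines a linear bijection of $V^0$ onto $V^\e$, and pointwise
\begin{equation}\label{mass}
(1-\e)|z|\le|v|\le(1+\e)|z| .
\end{equation}
In what follows $v$, $z$, $f$ and $w$ are always related by (\ref{map}) and Theorem~\ref{ampl}.

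\begin{Theorem}\label{comp}
Put $I=(1+s)(1-s)^2$. Then for all $z\in V^0$
\begin{equation}\label{key}
\Big|\,q^\e[v]-q^0[z]+\e I|f(0)|^2\Big|\le C\e^{\frac12}\big(q^0[z]+\e I|f(0)|^2\big).
\end{equation}
\end{Theorem}

\noindent{\bf Proof.} Write $X=q^0[z]^{1/2}$ and $Y=|f(0)|$.

{\bf Step 1}. By (\ref{three}), the norms $\|f'\|$, $\|w\|_1$, $\|\partial_1z\|$ and $\|\nabla z-f\nabla R\|$ are $O(X)$. So is $\|z_1\|$, because $z_1=w_1$. Since $|f(y_1)-f(0)|\le y_1^{1/2}\|f'\|$, we also have $\|\varphi\|_1=O(X+Y)$. Thus
$$
\nabla v-\e\,\partial_1v\otimes e_2=\nabla z+\e Z,\qquad Z=\nabla\varphi-\partial_1v\otimes e_2,\qquad \|Z\|=O(X+Y),
$$
and $(z,\varphi)=(z_1,\varphi_1)=O(X(X+Y))$. We expand the squares in (\ref{form}) and replace $\nabla z$ by $f\nabla R$ in the cross term:
\begin{equation}\label{expand}
q^\e[v]-q^0[z]=2\e\re\int_Qf\,\sigma^R_{nm}\overline{Z_{nm}}\,dy+O\big(\e X(X+Y)+\e^2(X+Y)^2\big).
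\end{equation}

{\bf Step 2}. The field $\varphi$ has only a first component, and $\sigma^R_{12}=\sigma^R_{13}=0$. Hence
$$
\sigma^R_{nm}\overline{Z_{nm}}=\partial_1\big(\sigma^R_{11}\overline{\varphi_1}-\sigma^R_{n2}\overline{z_n}\big).
$$
Introduce
$$
J=\int_0^\infty\sigma^R_{n2}\overline{R_n}\,dy_2,\quad
K=\int_0^\infty\sigma^R_{11}\overline{R_2}\,dy_2,\quad
h(y_1)=\int_0^\infty\big(\sigma^R_{11}\overline{\varphi_1}-\sigma^R_{n2}\overline{w_n}\big)\,dy_2 .
$$
The numbers $J$ and $K$ are real by (\ref{R}) and (\ref{stress}). The function $h$ lies in $H^1(\R_+)$, and $\|h\|=O(X+Y)$. At $y_1=0$ we have $\varphi_1=f(0)R_2+w_2$, so the trace inequality for $w$ gives $h(0)=K\overline{f(0)}+O(X)$. One integration by parts now yields
\begin{align*}
2\re\int_Qf\,\sigma^R_{nm}\overline{Z_{nm}}\,dy
&=2\re\int_0^\infty f\,\big(h-J\overline f\,\big)'\,dy_1\\
&=JY^2-2\re\big(f(0)h(0)\big)-2\re\int_0^\infty f'h\,dy_1\\
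&=-(2K-J)Y^2+O\big(X(X+Y)\big).
\end{align*}
We insert this into (\ref{expand}). Since $\e XY\le\e^{1/2}(X^2+\e Y^2)$, all the remainders are $O\big(\e^{1/2}(X^2+\e Y^2)\big)$. It remains to check that $2K-J=I$.

{\bf Step 3}. The relations $\kl\kt=s^2$ and $\kt^2=2s-1$ give
$$
d:=\kt(\kl+\kt)=s^2+2s-1,\qquad \kt(\kl-\kt)=(1-s)^2,
$$
and $\kt^2(\kl^2-s)=s(s-1)(s^2+s-1)$. From (\ref{R}) and (\ref{stress}) we find
\begin{align*}
-J&=2\kl(1+s)\int_0^\infty(E_l-E_t)^2dy_2=\frac{(1+s)(\kl-\kt)^2}{d}=I\,\frac{(1-s)^2}{\kt^2d},\\
K&=2\kl(\kl^2-s)\int_0^\infty E_l(E_l-s^{-1}E_t)\,dy_2=(\kl^2-s)\Big(1-\frac{2s}{d}\Big)=I\,\frac{s(s^2+s-1)}{\kt^2d}.
\end{align*}
Since $2s(s^2+s-1)+(1-s)^2=(2s-1)d=\kt^2d$, we get $2K-J=I$.\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{just}

\subsection{The eigenvalue and its asymptotics}

Put $\gamma=I/(BN)$. Since $B=2(1-s)$, we have $\gamma^2=\vartheta$. Let $\delta=C\e^{1/2}$ be the factor in (\ref{key}), and let $\e$ be so small that $\delta\le\frac14$. Then
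\begin{equation}\label{two}
(1-\delta)q^0[z]-(1+\delta)\e I|f(0)|^2\le q^\e[v]\le(1+\delta)q^0[z]-(1-\delta)\e I|f(0)|^2 .
\end{equation}

{\bf 1}$^\circ$. {\it Upper bound.} Take $f=e^{-\e\gamma y_1}$ and the field $z$ from the last assertion of Theorem~\ref{ampl}. Then $\|z\|^2=N/(2\e\gamma)$ and $q^0[z]=\e I/2$, so
$$
q^\e[v]\le-\tfrac12(1-3\delta)\e I=-(1-3\delta)B\vartheta\e^2\|z\|^2 .
$$

{\bf 2}$^\circ$. {\it Lower bound.} Put $\xi=\e\gamma(1+\delta)/(1-\delta)$. For every $f\in H^1(\R_+)$,
$$
\|f'\|^2-\xi|f(0)|^2=\|f'+\xi f\|^2-\xi^2\|f\|^2\ge-\xi^2\|f\|^2 .
$$
Hence (\ref{two}) and (\ref{three}) give, for every $v\in V^\e$,
$$
q^\e[v]\ge(1-\delta)BN\big(\|f'\|^2-\xi|f(0)|^2\big)\ge-B\xi^2\|z\|^2 .
$$
By the two bounds and (\ref{mass}), the bottom $\Lambda$ of the spectrum of ${\cal A}^\e$ is negative, and
\begin{equation}\label{Lambda}
\Lambda=-B\vartheta\e^2\big(1+O(\e^{\frac12})\big).
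\end{equation}

{\bf 3}$^\circ$. {\it Existence and uniqueness.} By (\ref{two}), the form $q^\e$ is nonnegative on the hyperplane $\{f(0)=0\}$ in $V^\e$. The spectral subspace of ${\cal A}^\e$ for $(-\infty,0)$ lies in $V^\e$, and $q^\e$ is negative on its nonzero elements. This subspace meets the hyperplane only at zero, so its dimension is at most one. As $\Lambda<0$, the dimension is exactly one. Thus $\Lambda$ is a simple eigenvalue and is the only negative point of the spectrum.

By Section~\ref{trans}, we obtain a symmetric solution $u=u^\e$ of (\ref{weak}) with $\omega^2=B+\Lambda$, together with the uniqueness assertion. Formula (\ref{velocity}) is a restatement of (\ref{Lambda}).

\subsection{Exponential decay}

Let $Q_1=(0,1)^2$. Taking the $L^2(Q_1)$ norm of the identity $f(0)R=z-w-(f-f(0))R$ and using (\ref{three}), we get
$$
|f(0)|^2\le Cq^0[z]+C\int_{Q_1}|z|^2dy .
$$
For small $\e$, it follows from (\ref{two}) and (\ref{mass}) that
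\begin{equation}\label{local}
q^\e[v]\ge-C\int_{Q_1}|v|^2dy\qquad\mbox{for all }v\in V^\e .
\end{equation}

We now apply Agmon's argument \cite{Ag}. Let $v$ be the eigenvector, and let $\zeta=\exp(\beta\min\{|y|,T\})$ with $\beta,T>0$. Testing the eigenvalue equation with $\zeta^2v\in V^\e$ and taking the real part gives
$$
q^\e[\zeta v]+|\Lambda|\,\|\zeta v\|^2=\int_Q\E\big[v\otimes(\partial_1\zeta,\ \partial_2\zeta-\e\partial_1\zeta,\ 0)\big]\,dy\le C\beta^2\|\zeta v\|^2 .
$$
Choose $\beta$ so that $C\beta^2\le|\Lambda|/2$. By (\ref{local}) applied to $\zeta v$, the norm $\|\zeta v\|$ is bounded independently of $T$. Hence $e^{\beta|y|}v\in L^2$.

Interior regularity and regularity at a flat traction-free boundary \cite[Ch.~4]{McL} show that $u$ is smooth in $\overline{\Omega^\e}\setminus\{0\}$. They also bound $u$ and its first and second derivatives at any point $x$ with $|x|\ge3$ by a fixed multiple of the $L^2$ norm of $u$ over the part of $\Omega^\e$ within unit distance of $x$. So $u$ and these derivatives decay exponentially, and $u\in H^2$ outside any neighbourhood of the vertex.

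\subsection{Smoothness at the vertex}

The inclusion $u\in H^2$ near a convex corner is a known property of the traction problem, and it is quoted as such in \cite{NNZ}. For completeness we derive it, for all admissible $\lambda$, from two standard facts about a convex polygon $D$.
\begin{itemize}
\item[(a)] A plane field in $L^2(D)$ with divergence and curl in $L^2(D)$, and with zero normal component on $\partial D$, belongs to $H^1(D)$ \cite[Ch.~I, \S3]{GR}.
\item[(b)] If $\Phi\in H^2_0(D)$ and $\Delta^2\Phi\in H^{-1}(D)$, then $\Phi\in H^3(D)$ \cite[Cor.~7.3.2.5]{Gr}.
\end{itemize}
Let $a,b$ be the unit vectors along the sides of $\Omega^\e$. Use oblique coordinates $x=t_1a+t_2b$, and set $D=\{0<t_1,t_2<1\}$ and $D^*=\{|t_1|,|t_2|<1\}$. Fix $\chi\in C_0^\infty(D^*)$ equal to $1$ near the vertex.

By (\ref{weak}), the field $\tau=(\sigma_{31}[u],\sigma_{32}[u])=(\partial_1u_3+iu_1,\ \partial_2u_3+iu_2)$ has divergence in $L^2$ and zero normal component. Its curl $i(\partial_1u_2-\partial_2u_1)$ is also in $L^2$. Applying (a) to $\chi\tau$, we get $\tau\in H^1(D)$, and so $u_3\in H^2(D)$.

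The matrix $S=(\sigma_{jl}[u])_{j,l\le2}$ has zero traction on $\partial\Omega^\e$ and satisfies
$$
-\dv S=\omega^2(u_1,u_2)+i\tau=:F_1a+F_2b,\qquad F_1,F_2\in H^1(D).
$$
The matrix
$$
S^0=\Big(\int_0^{t_1}F_1\,dt_1\Big)\,a\otimes a+\Big(\int_0^{t_2}F_2\,dt_2\Big)\,b\otimes b
$$
lies in $H^1(D)$, has divergence $F_1a+F_2b$, and has zero traction on the sides $t_1=0$ and $t_2=0$. Thus $S+S^0$, extended by zero, is symmetric and divergence-free in $D^*$. It therefore has an Airy function $\Phi\in H^2(D^*)$:
$$
S+S^0=\begin{pmatrix}\partial_2^2\Phi&-\partial_1\partial_2\Phi\\-\partial_1\partial_2\Phi&\partial_1^2\Phi\end{pmatrix}.
$$
After subtracting an affine function, $\Phi=0$ in $D^*\setminus\overline D$, so $\chi\Phi\in H^2_0(D)$. In $D$ we have
$$
\Delta\Phi=\tr S+\tr S^0,\qquad \tr S=2(\lambda+1)\dv u-2iu_3 .
$$
Taking the divergence of (\ref{problem}) shows that $\Delta\dv u$ is a multiple of $\dv u\in L^2$. Hence $\Delta^2\Phi$, and with it $\Delta^2(\chi\Phi)$, lies in $H^{-1}(D)$. By (b), $S\in H^1$ near the vertex.

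The formula for $\tr S$ now gives $\dv u\in H^1$ there, and then $\partial_ju_l+\partial_lu_j\in H^1$ for $j,l\le2$. Every second derivative of $u_1$ and $u_2$ is a linear combination of first derivatives of these strains. So $u\in\big(H^2(\Omega^\e)\big)^3$, and Theorem~\ref{main} is proved.\hfill$\square$

\begin{Remark}\label{compare}\rm
In our notation, the numerator of the constant $c_v^+$ in the arXiv version of \cite[Sec.~3.3]{NNZ} is $J-K$, whereas Theorem~\ref{comp} leads to $J-2K$. The two agree for $\lambda=0$. For $\sigma=\frac14$, formula (\ref{theta}) gives $\vartheta\approx0.072$ instead of $0.204$.

The difference comes from the condition on the line $x_1=\e x_2$. The tangential traction must vanish there, which means $(1-\e^2)\sigma_{12}=\e(\sigma_{22}-\sigma_{11})$. The transmission condition for stresses in \cite[Sec.~2]{NNZ} is written without rotating the components, and for symmetric fields it gives $\sigma_{12}=\e\sigma_{22}$. A hydrostatic stress satisfies the first relation but not the second. Restoring the term $-\e\sigma_{11}$ supplies the second $K$. The statement of the main theorem of \cite{NNZ} does not specify the value of $\vartheta$ and is not affected.
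\end{Remark}

\section{Conclusions}

For every Poisson ratio in $(-1,\frac12)$, a nearly flat wedge carries exactly one symmetric wave slower than the Rayleigh wave. Its existence, its uniqueness and the asymptotics of its velocity all follow from the estimate (\ref{key}). The proof needs no asymptotic expansion of the eigenvector and no prior knowledge of the essential spectrum.

\end{document}
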